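\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\st}{\operatorname{st}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\bf\Large Long Progressions in Sumsets\\[0.1in] up to Doubling Four}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\centerline{Abstract}

Let $A$ be a set of $k\ge2$ integers and let $L$ be the length of the longest arithmetic progression in $A+A$. Freiman showed that $L\ge 2k-1$ when $|A+A|<3k-3$, and Jin treated $|A+A|=3k-3$. We continue this theory to doubling $4$, where it ends. For every $\epsilon>0$:
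\begin{enumerate}
\item if $|A+A|\le(4-\delta)k$, then $L\ge c_\epsilon\delta^{1+\epsilon}k$, and the exponent of $\delta$ cannot be less than $1$;
\item if $|A+A|\le(4+c/\log k)k$, then $L\ge c\sqrt k$, and this order is optimal;
\item there are arbitrarily large sets with $L\le k^\epsilon$ and $|A+A|\le\bigl(4+C_\epsilon\sqrt{\log\log k/\log k}\,\bigr)k$.
\end{enumerate}
The first statement comes from an integer analogue of an inequality of Franchi, Gowers and Yip for sets of reals.
\end{quote}

\section{Introduction and Propositions}

We write $jB$ for the $j$-fold sumset of $B$. A progression means an arithmetic progression, and its length is its number of terms. For a finite nonempty set $B\subseteq\Z$, let $L(B)$ be the length of the longest progression in $2B$, and put
\[m(B)=4|B|-|2B|,\qquad \Delta(B)=\max_P\,\bigl(2|B\cap P|-|P|\bigr),\]
where $P$ ranges over all progressions. We set $m(\emptyset)=0$. A map $\varphi:B\to\Z$ is a {\it Freiman homomorphism} if $x+y=x'+y'$ implies $\varphi(x)+\varphi(y)=\varphi(x')+\varphi(y')$. As usual, $e(x)=e^{2\pi ix}$ and $\|x\|$ is the distance from $x$ to $\Z$.

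For doubling below $3$, Freiman described both $A$ \cite{F1} and $2A$ \cite{F2}.

\begin{theorem}[G.~A.~Freiman]\label{freiman}
If $|A|=k$ and $|2A|<3k-3$, then $A$ lies in a progression of length $|2A|-k+1$, and $L(A)\ge2k-1$.
\end{theorem}

Bardaji and Grynkiewicz \cite{BG} extended the second conclusion to distinct summands. Jin \cite{J2} settled the case $|2A|=3k-3$. There $L(A)\ge2k-3$ unless $A$ is a union of two progressions or one of the exceptional six-point sets. For doubling between $3$ and $4$, the main result is \cite[Theorem 6.4]{EGM}.

\begin{theorem}[S.~Eberhard, B.~Green and F.~Manners, 2014]\label{egm}
If $|A-A|\le(4-\delta)|A|$, then $A$ has density at least $\frac12+c\delta$ on a progression of length at least $c(\delta)|A|$.
\end{theorem}

The function $c(\delta)$ comes from the arithmetic regularity lemma. The same is true in the extension to doubling $4+\delta$ by Jing and Mudgal \cite{JM}, which covers sumsets. For Lebesgue measure a sharp inequality is known \cite{FGY}.

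\begin{theorem}[L.~Franchi, W.~T.~Gowers and F.~Yip, 2026]\label{fgy}
If $A\subseteq\R$ is a Borel set of finite measure, then $|2A|\ge4|A|-2\sup_I(2|A\cap I|-|I|)$, where $I$ ranges over intervals.
\end{theorem}

For integers this gives a bound for $|2A+\{0,1\}|$ rather than $|2A|$, and it sees only progressions of difference $1$.

Above $4$ the behaviour changes. Bounded doubling gives $L(A)\ge\exp(c\sqrt{\log k})$ \cite{G,CLS}, but Ruzsa \cite{R} constructed sets of doubling $4+o(1)$ with $L(A)=k^{o(1)}$. In this paper we determine, up to a factor $\delta^{o(1)}$, how long a progression is forced by doubling $4-\delta$, uniformly in $k$ and $\delta$. We also show that the change of behaviour occurs at doubling $4+(\log k)^{-\Theta(1)}$.

Besides Theorem \ref{freiman}, the proofs use three published results.

\begin{itemize}
\item {\it Freiman's theorem}, in the form of \cite[Theorem 1.2]{Bi}. If $|2B|\le K|B|$, then $B\subseteq\{a_0+\sum x_ia_i:0\le x_i<l_i\}$, where $\prod l_i\le C(K)|B|$ and each coordinate $x_i$ is a well-defined Freiman homomorphism.
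\item {\it S\'ark\"ozy's theorem} \cite{Sar,Lev}. For every $\sigma>0$ there is $h=h(\sigma)$ such that if $B$ has at least $\max(2,\sigma l)$ elements in a progression of length $l$, then $hB$ contains a progression of length $l$.
\item {\it Kneser's theorem} \cite{K}. Let $X,Y$ have positive measure in a compact connected metrizable abelian group with Haar probability measure $\mu_0$, and put $X\oplus Y=\{1_X*1_Y>0\}$. Then $\mu_0(X\oplus Y)\ge\min(1,\mu_0(X)+\mu_0(Y))$. If $\mu_0(X\oplus Y)=\mu_0(X)+\mu_0(Y)<1$, then up to null sets $X$ and $Y$ are preimages of arcs under the same nonzero character.
\end{itemize}

Characters take values in $\R/\Z$. The usual form of Kneser's theorem gives the one above on replacing $X$ and $Y$ by their sets of density points.

\begin{proposition}\label{basic}
Let $B\subseteq\Z$ be finite and nonempty.
\begin{enumerate}
\item $L(B)\ge2\Delta(B)-1$.
\item If $B$ is cut into consecutive blocks $B_i$, then $m(B)\le\sum m(B_i)$.
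\item $|2B|\ge3|B|-\Delta(B)-2$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof}\quad If $B$ misses $g$ points of $[0,l-1]$, then $2B\supseteq[2g,2l-2-2g]$ by the pigeonhole principle. This gives part 1. Part 2 holds because the sets $2B_i$ are disjoint. Part 3 follows from Theorem \ref{freiman}, since a progression containing $B$ has length at least $2|B|-\Delta(B)$.

\medskip

The next count is the familiar one for planar sets lying on parallel lines \cite{F1,GS}.

\begin{proposition}\label{rows}
Suppose that a Freiman homomorphism on $B$ takes exactly $N\ge2$ values. Then $m(B)\le2\Delta(B)+2N+1$. If moreover $N\ge17$ and $|2B|\le\frac{17}4|B|$, then $|B|\le16N\Delta(B)$.
\end{proposition}

\noindent{\bf Proof}\quad Let $B_1,\dots,B_N$ be the fibres in increasing order of the value. Put $k_i=|B_i|$, $\Delta=\Delta(B)$ and $u_i=\max(0,k_i-\Delta-1)$. The sets $2B_i$ and $B_i+B_{i+1}$ are pairwise disjoint. Their sizes are at least $2k_i-1+u_i$ and $k_i+k_{i+1}-1$. Hence
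\[m(B)\le k_1+k_N+2N-1-\sum u_i,\]
which gives the first assertion. For the second, the sets $B_1+B_i$ are disjoint, so $k_1\le|2B|/N\le|B|/4$, and likewise for $k_N$. Thus $-|B|/4\le m(B)\le-|B|/2+N(\Delta+3)$.

\begin{proposition}\label{sparse}
There is an absolute constant $C_0\ge2$ with the following property. Suppose that $B$ lies in no progression of length at most $C_0|B|$. Then $m(B)\le O(\Delta(B))$. If also $|2B|\le\frac{17}4|B|$, then some Freiman homomorphism on $B$ takes $N$ values, with $2\le N\le C_0\sqrt{|B|}$.
\end{proposition}

\noindent{\bf Proof}\quad We may assume $|2B|\le\frac{17}4|B|$. In Freiman's theorem at least two coordinates are nonconstant on $B$, and one of them has $l_i\le\sqrt{C_0|B|}$. The second assertion of Proposition \ref{rows} now gives $N=O(\Delta(B))$, and the first gives the bound for $m(B)$.

\medskip

Fix a finite set $A$. For an interval $I$ of integers and an integer $z\notin2A$, put
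\[\rho(I)=|I|-2|A\cap I|,\qquad E_z=\{p\in\Z:p\notin A,\ z-p\notin A\}.\]
Then $\rho(I)\ge-\Delta(A)$. Since $A$ and $z-A$ are disjoint,
\begin{equation}\label{Ez}
|E_z\cap I|=\tfrac12\bigl(\rho(I)+\rho(z-I)\bigr).
\end{equation}
So where $A$ has density near $\frac12$, it is nearly anti-symmetric in the sense of \cite{J2}. Two such reflections give an approximate period: if $z,z'\notin2A$, then
\begin{equation}\label{shift}
p\in A\quad\Longrightarrow\quad p+z'-z\in A\cup E_{z'}.
\end{equation}
Sanders \cite{San} used non-sums in this way in $\mathbb F_2^n$.

\begin{proposition}\label{periods}
Let $Y\subseteq\Z\smallsetminus2A$ have diameter at most $x$, let $W$ be an interval with $|A\cap W|\ge|W|/3$, and let $J\ge1$ be an integer. Suppose that for each $z\in Y$, at most $\omega|W|$ points of $E_z$ lie within distance $Jx$ of $W$.
\begin{enumerate}
\item If $j\le J$ and $t\in jY-jY$, then at most $j\omega|W|$ points $p\in A\cap W$ have $p+t\notin A$.
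\item Suppose that $J\omega\le\frac1{12}$ and $hj\le J$, where $h=h(\sigma)$. If $jY$ has at least $\max(2,\sigma l)$ elements in a progression of length $l$, then $l\le1+4hj\Delta(A)/J$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof}\quad For part 1, apply (\ref{shift}) $j$ times. In part 2, S\'ark\"ozy's theorem gives $q\ne0$ with $0,q,\dots,(l-1)q\in hj(Y-Y)$. Hence $iq\in JY-JY$ for $0\le i\le l'=\lfloor J/hj\rfloor(l-1)$. By part 1, some $p\in A\cap W$ has $p+iq\in A$ for at least three quarters of these $i$. So $\Delta(A)\ge l'/2$.

\begin{proposition}\label{cyclic}
Let $q\ge2$ and $T,X\subseteq\Z/q\Z$, with $q/3\le|X|\le2q/3$. Suppose that for each nonzero character $\theta$ there is $t\in T$ with $\|\theta t\|\ge\frac15$. Then $|(X+t)\smallsetminus X|\ge q/(288\log q)$ for some $t\in T$.
\end{proposition}

\noindent{\bf Proof}\quad Start with the point mass $P$ at $0$. As long as $|\widehat P(\theta)|>\frac12$ for some $\theta\ne0$, choose $t\in T$ with $\|\theta t\|\ge\frac15$, and replace $P$ by the average of $P$ and its translate by $t$. The $\ell^1$ distance between these two measures is at least $|\widehat P(\theta)||1-e(\theta t)|\ge\frac12$. By Pinsker's inequality the entropy increases by at least $\frac1{32}$. So the process stops within $32\log q$ steps.

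If $u$ has the final law $P$, then Parseval's identity shows that the expectation of $|(X+u)\smallsetminus X|$ is at least $\frac12|X|(1-|X|/q)\ge q/9$. Since $u$ is a sum of at most $32\log q$ elements of $T$, the result follows.

\section{Main Theorem}

\begin{theorem}\label{main}
There are positive constants $c$, $c_\epsilon$ and $C_\epsilon$ such that the following hold for every $\epsilon\in(0,1)$ and every set $A$ of $k\ge2$ integers.
\begin{enumerate}
\item $|2A|\ge4k-C_\epsilon\bigl(\Delta(A)+\sqrt k\,\bigr)^{1-\epsilon}k^\epsilon$.
\item If $|2A|\le(4+c/\log k)k$, then $L(A)\ge c\sqrt k$.
\item If $|2A|\le(4-\delta)k$ with $\delta\ge0$, then $L(A)\ge c_\epsilon\bigl(\delta^{1+\epsilon}k+\sqrt k\,\bigr)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{examples}
\begin{enumerate}
\item For all integers $k\ge1$ and $0\le m\le2k+1$, there is a set $A$ of $k$ integers with $|2A|\le4k-m$ and $L(A)\le2\max(m,\lceil\sqrt k\,\rceil)$.
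\item For every $\epsilon\in(0,1)$ there are sets $A$ of arbitrarily large size $k$ with $|2A|\le\bigl(4+O_\epsilon(\sqrt{\log\log k/\log k}\,)\bigr)k$ and $L(A)\le k^\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 3 of Theorem \ref{main} follows from parts 1 and 2 and Proposition \ref{basic}. By Theorem \ref{examples} it is optimal except for the factor $\delta^\epsilon$, which we have not removed.

Part 1 also gives a quantitative counterpart of Theorem \ref{egm} for sumsets. If $|2A|\le(4-\delta)k$, then some progression $P$ satisfies $|A\cap P|\ge\frac12|P|+c_\epsilon\delta^{1+\epsilon}k-\sqrt k$. The proofs use compactness and give no numerical values for the constants.
\end{remark}

The difficulty in part 1 is that $m(A)$ may be much smaller than $k$, so that an error of $o(k)$ is not acceptable. We therefore use a limit object only to find blocks of $A$ that carry exact Freiman homomorphisms. The counting is then done by Proposition \ref{rows}.

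\subsection{Dense sets of doubling $4+o(1)$}

As in \cite{J1}, we work in a countably saturated nonstandard universe. Sets of integers are internal, $\st$ is the standard part, and $o(\cdot)$ and $O(\cdot)$ refer to infinitesimal and finite ratios. In this subsection $k=|A|$ is infinite, and
\begin{equation}\label{standing}
\begin{gathered}
\min A=0,\quad\max A=n=O(k),\quad\gcd A=1,\\
\Delta(A)=o(n),\quad|2A|\le4k+o(n).
\end{gathered}
\end{equation}
For a real interval $I$, let $nI$ be the set of integers $x$ with $x/n\in I$. Call $\theta$ {\it irrational} if $n\|q\theta\|$ is infinite for every standard $q\ge1$. In that case $\theta x$ is equidistributed modulo $1$ on every $nI$ with $I$ standard and nondegenerate.

Call $s\in(0,1)$ {\it planar} if, for some irrational $\theta$ and some $\beta$, the integer nearest to $\theta x-\beta$ defines a Freiman homomorphism on $\{x\in A:\st(x/n)=s\}$. By overspill the same is then true on $A\cap nI$ for a standard neighbourhood $I$ of $s$.

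We first construct the limit object. Let $\lambda$ be the Loeb measure that gives each integer mass $1/n$. The subgroup $\{\theta:n\|\theta\|\mbox{ finite}\}$ of ${}^*(\R/\Z)$ is divisible and torsion-free. So it has a complement $\Theta$, which contains $\mathbb Q/\Z$. By Bessel's inequality, only countably many $\theta\in\Theta$ satisfy $\sum_{x\in A\cap nI}e(\theta x)\ne o(n)$ for some rational interval $I$. Together with $\mathbb Q/\Z$ they generate a countable group. Let $G$ be its dual and $G_0$ the identity component of $G$, so that $G/G_0=\widehat\Z$. On the integers $x=O(n)$, the homomorphism
\[\pi(x)=\bigl(\st(x/n),\ \theta\mapsto\st(\theta x)\bigr)\in\R\times G\]
carries $\lambda$ to Haar measure.

Let $a\circ\pi$ be the conditional expectation of $1_A$ given $\pi$. The difference $1_A-a\circ\pi$ is orthogonal to every $e(\theta x)$ on every $nI$. By Parseval's identity, its convolution with any bounded function of bounded support vanishes almost everywhere. Hence for each interval $I$, and for almost all $z$ and $t$,
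\begin{equation}\label{conv}
\begin{gathered}
\lambda(A\cap(z-A))=a*a(\pi z),\\
\lambda\{p\in A\cap nI:p+t\notin A\}=|I|\,d_I(\pi t),
\end{gathered}
\end{equation}
where $d_I(g)=|I|^{-1}\int_{I\times G}a(u)(1-a(u+g))\,du$. The function $d_I$ is continuous, and on $G=\{0\}\times G$ it is even and subadditive.

Let $\alpha$ be the function on $\R\times\widehat\Z$ obtained by averaging $a$ over cosets of $G_0$. It records the density of $A$ on long progressions, so $\alpha\le\frac12$ by (\ref{standing}).

The inequality at the start of the next proof is the argument of \cite{EGM}. A stability analysis of it appears in \cite{JM}. We need the case of equality in a form that controls every element of $A$.

\begin{lemma}\label{limit}
We have $m(A)=o(n)$. The function $\alpha$ depends only on the real coordinate $s$, and it is positive and concave on $(0,1)$. Every $s\in(0,1)$ with $\alpha(s)<\frac12$ is planar.
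\end{lemma}

\noindent{\bf Proof}\quad Relations between measurable sets are understood up to null sets. Let $Q=\{a>0\}$ and $S=\{a*a>0\}$, and let $\zeta(p)$ be the measure of $S$ in the $G_0$-coset $p$. By (\ref{conv}), $\pi^{-1}S\subseteq2A$. By Kneser's theorem, $\zeta(p+p')\ge\alpha(p)+\alpha(p')$ for almost all pairs at which both terms are positive. So the sets $U_t=\{\alpha>t\}$ satisfy
\begin{equation}\label{level}
U_t\oplus U_{t'}\subseteq\{\zeta>t+t'\}.
\end{equation}

Suppose that $U=U_t$ has positive measure. Let $p_0,p_1$ be points of its support with least and greatest real coordinate. Then $U\oplus U$ contains the disjoint sets $p_0+U$ and $p_1+U$, so $|U\oplus U|\ge2|U|$. If equality holds, the image $\bar U$ of $U-p_0$ in the compact group $(\R\times\widehat\Z)/\langle p_1-p_0\rangle$ satisfies $\bar U\oplus\bar U=\bar U$. It is therefore an open subgroup, and $U=I_t\times(r_t+q_t\widehat\Z)$ for an interval $I_t$. Now
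\[4\lambda(A)\ge\lambda(2A)\ge\int\zeta=2\int_0^\infty|\{\zeta>2t\}|\,dt\ge4\int_0^\infty|U_t|\,dt=4\lambda(A).\]
Thus $m(A)=o(n)$ and $2A=\pi^{-1}S$. For almost all $t<\operatorname{ess\,sup}\alpha$, the set $U_t$ has the above form and $\{\zeta>2t\}=U_t\oplus U_t$. Taking the increasing union gives the same for $t=0$.

For every $x\in A$, the inclusion $x+A\subseteq2A$ gives
\begin{equation}\label{every}
\pi x+Q\subseteq S.
\end{equation}
Hence $\st(x/n)$ lies in the closure of $I_0$, and $x\equiv r_0\pmod{q_0}$. So $I_0=(0,1)$ and $q_t=1$ for small $t$. By (\ref{level}), $q_t=1$ implies $q_{(t+t')/2}=1$ for almost all $t'<\operatorname{ess\,sup}\alpha$. Therefore $q_t=1$ throughout, $\alpha=\alpha(s)$, and $\zeta(2s)=2\alpha(s)$. The inequality for $\zeta$ now says that $\alpha$ is midpoint concave almost everywhere. We take its concave representative.

Let $Q_s,S_s\subseteq G$ be the fibres. We have $Q_s\oplus Q_{s'}\subseteq S_{s+s'}$ whenever $s,s'$ and $s+s'$ are Lebesgue points of the corresponding maps into $L^1(G)$. Take a typical $s=s'$ with $\alpha(s)<\frac12$. In almost every coset of $G_0$, the set $Q_s$ has measure at least $\alpha(s)$ and $S_{2s}$ has measure $2\alpha(s)$. By the equality case of Kneser's theorem, in almost every coset $Q_s$ is a translate of the preimage of an arc of length $\alpha(s)$, under one character $\chi_0$ of $G_0$.

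Put $f(g)=e(\chi_0(g-g_0))$, where $g_0$ is a centre of this arc in the coset of $g$. Centres add to give the centres of $S_{2s}$. So $f(g)f(g')$ is almost everywhere a function of $g+g'$, and $f$ has only one nonzero Fourier coefficient. Thus $Q_s$ and $S_{2s}$ are preimages of arcs of lengths $\alpha(s)$ and $2\alpha(s)$ under a character $\chi_s$ of $G$ that is nonzero on $G_0$.

Now let $\alpha(s_0)<\frac12$, and let $s,s'$ be typical points near $s_0$. If $\ker\chi_{s'}\not\subseteq\ker\chi_s$, then $Q_s+\ker\chi_{s'}$ has measure at least $2\alpha(s)$ in each coset. Then $Q_s\oplus Q_{s'}$ has measure at least $\min(1,2\alpha(s)+\alpha(s'))$, which exceeds that of $S_{s+s'}$. So near $s_0$ the characters $\chi_s$ agree up to sign with one character $\chi$, which is given by an irrational $\theta$.

Choose $s$ near $s_0$ such that $s$ and $s''=(s_0+s)/2$ are typical. If $x\in A$ and $\pi x=(s_0,g)$, then (\ref{every}) gives $g+Q_s\subseteq S_{2s''}$. So $\chi(g)$ lies in a fixed arc of length $2\alpha(s'')-\alpha(s)<\frac12$. Hence there is $\beta$ with $\|\theta x-\beta\|<\frac14$ for all such $x$, and $s_0$ is planar.

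\begin{lemma}\label{planar}
Let $K\subseteq(0,1)$ be a nondegenerate compact interval of planar points. Then $A\cap nK$ can be cut into a standard finite number of blocks $B$ with $n=O(|B|)$, each carrying a Freiman homomorphism whose number of values is infinite and $O(\sqrt n)$. In particular $m(A\cap nK)\le O(\Delta(A)+\sqrt n)$.
\end{lemma}

\noindent{\bf Proof}\quad By compactness, cut $K$ into finitely many standard intervals, on each of which the integer $r(x)$ nearest to some $\theta x-\beta$ is a Freiman homomorphism. The blocks have $n=O(|B|)$ because $\alpha>0$. Choose coprime $p,q$ with $1\le q\le\sqrt n$ and $|q\theta-p|\le1/\sqrt n$. The homomorphism $\varphi(x)=px-qr(x)$ is within $q/2$ of $(p-q\theta)x+q\beta$, so it takes $O(\sqrt n)$ values.

A fibre of $\varphi$ lies in one class modulo $q$, so it has at most $1+\min(n/q,1/|q\theta-p|)$ elements. This is $o(n)$ because $\theta$ is irrational, so the number of values is infinite. The last assertion follows from Propositions \ref{basic} and \ref{rows}.

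\medskip

Call the elements of $H=[0,2n]\smallsetminus2A$ {\it holes}. For an interval $I\subseteq[0,n]$ of integers, put $w(I)=|H\cap(I+I)|$. Let $A'$ and $A''$ be the parts of $A$ to the left and right of $I$. The sets $2A'$, $2A''$ and $I+I$ are disjoint, so
\begin{equation}\label{cut}
m(A)\le m(A')+m(A'')+w(I)-2\rho(I)+1.
\end{equation}

\subsection{Proof of part 1 of Theorem \ref{main}}

Let $A_0$ have $k_0$ elements and $m(A_0)>0$, and put $\Lambda=\Delta(A_0)+\sqrt{k_0}$. For nonempty $B\subseteq A_0$, let $P(B)$ be the shortest progression containing $B$, and put
\[R(B)=\Lambda+\min\bigl\{|B|,\ \max(0,|P(B)|-2|B|)\bigr\}.\]
Choose a nonempty $A\subseteq A_0$ that maximizes $m(A)/(|A|R(A))^{\epsilon/2}$. Since $R(A_0)\le3k_0$, $R(A)\ge\Lambda$ and $|A|\ge m(A)/4$, we have
\[m(A_0)\le m(A)^{1-\epsilon/2}(12k_0^2/\Lambda)^{\epsilon/2}.\]
So it suffices to bound $m(A)/\Lambda$ in terms of $\epsilon$.

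If there is no such bound, there is an internal example in which $m=m(A)$ satisfies $\Lambda=o(m)$. By Proposition \ref{sparse}, after an affine change $A$ satisfies (\ref{standing}). Moreover $\Delta(A)+\sqrt n=O(\Lambda)$ and $\Lambda=o(n)$. Every nonempty block $B=A\cap I$ with $I\subseteq[0,n]$ has $\rho(I)\le\rho([0,n])+2\Lambda$, and hence $R(B)\le3R(A)$. By the choice of $A$,
\begin{equation}\label{small}
m(B)\le m\left(\frac{|B|R(B)}{|A|R(A)}\right)^{\epsilon/2}.
\end{equation}

We shall find an interval $N\subseteq(0,1)$, possibly empty, with two properties:
\begin{enumerate}
\item[(i)] every point of $(0,1)\smallsetminus N$ is planar;
\item[(ii)] if $N\ne\emptyset$ and $N_\delta$ is the set of points of $[\delta,1-\delta]$ within distance $\delta$ of $N$, then $\st\bigl(R(A\cap nN_\delta)/R(A)\bigr)\to0$ as the standard number $\delta$ tends to $0$.
\end{enumerate}
This will finish the proof. For small $\delta$, (\ref{small}) shows that the blocks over $[0,\delta]$, $N_\delta$ and $[1-\delta,1]$ each have $m(B)\le m/4$. Lemma \ref{planar} applies to the remaining blocks, of which there are at most two. Proposition \ref{basic} then gives $m\le3m/4+O(\Lambda)$, a contradiction.

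\head{Case 1} $\alpha$ is not identically $\frac12$.

Take $N=\{\alpha=\frac12\}$. It is an interval, and (i) holds by Lemma \ref{limit}. Property (ii) holds because $n=O(R(A))$ and $\rho(nN_\delta)\le2\delta n+o(n)$.

\head{Case 2} $\alpha=\frac12$ on $(0,1)$.

Let $w=|H|$ and $\gamma=w/n$. Since $w=2\rho([0,n])+m-1$, we have $\gamma=o(1)$ and $\Lambda=o(w)$. The holes now form a null set, and we measure them on their own scale. For real intervals $I\subseteq[0,1]$ put
\[\varrho(I)=\st(\rho(nI)/w),\qquad\nu(I)=\st(w(nI)/w).\]
These are nonnegative, bounded, additive functions of $I$.

\begin{claim}\label{amplify}
Let $I\subseteq(0,1)$ be a standard interval and let $c,c',\xi>0$ be standard. Suppose that $Y\subseteq H$ lies in an interval of length $\xi\gamma n$ and has density at least $c\gamma$ there. Suppose that for each $z\in Y$, at most $c'\gamma|nI|$ points of $E_z$ lie within distance $\xi n$ of $nI$.
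\begin{enumerate}
\item[(a)] If $\theta$ is irrational and $\theta Y$ lies in an arc of length $\tau\gamma$, with $\tau$ standard, then $\tau\ge c$.
\item[(b)] For $u>0$ we have $\mu_0\{g\in G_0:d_I(g)\le u\}\ge\min(1,2cu/c')$. Moreover $c\le c'$.
\item[(c)] If all zeros of $d_I$ in $G$ lie in a proper open subgroup, then $2c\le c'$.
\end{enumerate}
\end{claim}

\noindent{\bf Proof of Claim \ref{amplify}}\quad Apply Proposition \ref{periods} with $W=nI$, $\omega=c'\gamma$, $\sigma=1/C_0$ and $J=\lfloor\gamma^{-1}\min(1,1/(12c'))\rfloor$. For $j\le J/h$, any progression on which $jY$ has density at least $1/C_0$ has length $O(1+j\gamma\Lambda)$. In particular $\Delta(jY)=O(1+j\gamma\Lambda)$.

Since $|Y|\ge c\xi\gamma w$ and $\Lambda+\sqrt n=o(w)$, we have $1+\gamma\Lambda=o(|Y|)$. Also $|jY|\ge j(|Y|-1)$. So $jY$ lies in no progression of length at most $C_0|jY|$, and Proposition \ref{sparse} gives
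\[|2jY|\ge4|jY|-O(1+j\gamma\Lambda).\]
Divide by $4j^2$ and sum over powers of $2$. The errors add up to $O(1+\gamma\Lambda)$. Hence $|jY|\ge(1-o(1))j^2|Y|$ for every power of two $j\le J/h$.

Choose such a $j$ with $\kappa=\st(j\gamma)>0$. We can make $\kappa$ arbitrarily small. The set $jY$ has density at least $c\kappa-o(1)$ in an interval of length $(\kappa\xi+o(1))n$. In (a), its image under $\theta$ lies in an arc of length $\tau\kappa+o(1)$, so equidistribution gives $\tau\ge c$.

Translate $jY$ so that it contains $0$, and consider the support of the image under $\pi$ of $\lambda$ restricted to it. By Proposition \ref{periods}, (\ref{conv}) and continuity, $d_I\le c'\kappa$ on all differences of points of this support. By Fubini's theorem the support has a fibre $Z\subseteq G$ of measure at least $c\kappa$. In turn, $Z$ meets some coset of $G_0$ in a set $Z_0$ of measure at least $c\kappa$.

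By Kneser's theorem, $i(Z_0-Z_0)$ has measure at least $\min(1,2ic\kappa)$. On this set $d_I\le ic'\kappa$. Letting $\kappa\to0$ proves the inequality in (b). It shows that the mean of $d_I$ on $G_0$ is at most $c'/(4c)$. This mean equals $\frac14$ because $\alpha=\frac12$. Hence $c\le c'$.

In (c), $d_I$ is bounded away from $0$ outside the subgroup. So for small $\kappa$ the set $Z$ lies in one of its cosets. We can then take $Z_0$ of measure at least $2c\kappa$ and repeat the argument.

\begin{claim}\label{convex}
We have $m=o(w)$. There is a convex integrable function $\eta\ge0$ on $(0,1)$ such that $\nu(I)=2\varrho(I)=2\int_I\eta$ for every compact interval $I\subseteq(0,1)$.
\end{claim}

\noindent{\bf Proof of Claim \ref{convex}}\quad Let $s,s'\in(0,1)$, let $\ell>0$ be small, and put $\xi=\ell^2$ and $I=[s-\ell,s+\ell]$. Let $I_1,I_2$ be the intervals of radius $\ell+2\xi$ about $s$ and $s'$. By (\ref{Ez}), holes within $\xi n$ of $(s+s')n$ satisfy the hypothesis on $E_z$ in Claim \ref{amplify} for any $c'>(\varrho(I_1)+\varrho(I_2))/(4\ell)$. By part (b), their density in each interval of length $\xi\gamma n$ is at most $(c'+o(1))\gamma$. So $\nu$ is locally Lipschitz on $(0,1)$. Letting $\ell\to0$ gives
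\begin{equation}\label{mid}
\nu'\bigl(\tfrac{s+s'}2\bigr)\le\varrho'(s)+\varrho'(s')
\end{equation}
wherever these derivatives exist. Taking $s=s'$ gives $\nu\le2\varrho$ on compact subintervals.

On the other hand, (\ref{cut}) and (\ref{small}) give $\st(m/2w)\le(\nu-2\varrho)([\delta,1-\delta])$ for all small $\delta$. Hence $m=o(w)$ and $\nu=2\varrho$ on compact subintervals. By (\ref{mid}), $\varrho'$ agrees almost everywhere with a convex function.

\medskip

Thus the holes near $2sn$ have density about $\eta(s)\gamma$. For such a hole $z$, the set $E_z$ has the same density near $sn$. From now on $\xi=\ell^2$, and $o_\ell(1)$ denotes a quantity whose standard part tends to $0$ with the standard number $\ell$.

\begin{claim}\label{arc}
If $\eta(s_0)>0$, there are an irrational $\theta$ and a number $\beta$ such that $A$ and $\{x:\|\theta x-\beta\|<\frac14\}$ differ on a proportion $o_\ell(1)$ of $n[s_0-\ell,s_0+\ell]$.
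\end{claim}

\noindent{\bf Proof of Claim \ref{arc}}\quad Take a Lebesgue point $s$ of the map $s\mapsto a(s,\cdot)\in L^1(G)$, so close to $s_0$ that $\eta>0$ on the closed interval between them. For $I=[s-\ell,s+\ell]$, the functions $d_I$ converge uniformly on $G$ to
\[d(g)=\int_Ga(s,u)(1-a(s,u+g))\,du.\]
By Claim \ref{convex}, there is a set $Y$ within $\xi n$ of $2sn$ to which Claim \ref{amplify} applies with $c$ and $c'$ both equal to $\eta(s)+o_\ell(1)$. Hence $P_u=\{g\in G_0:d(g)\le u\}$ has measure at least $2u$ for $0<u\le\frac12$. As $d$ has mean $\frac14$ on $G_0$, equality holds for all these $u$.

The sets $P_u$ are symmetric, and $P_u+P_{u'}\subseteq P_{u+u'}$. By Kneser's theorem they are, up to null sets, preimages of arcs under one character $\chi_0$. The arcs are centred at $0$ because $P_u\supseteq P_{u/2}+P_{u/2}$. So $d=\|\chi_0\|$ on $G_0$.

In particular $d(0)=0$. So $a(s,\cdot)$ is an indicator function, invariant under the closed subgroup $G_1=\{d=0\}$. If $G_1+G_0\ne G$, then $G_1$ lies in a proper open subgroup. For small $\ell$ so do the zeros of $d_I$, contrary to Claim \ref{amplify}(c). Hence $G/G_1\cong G_0/\ker\chi_0\cong\R/\Z$, and $a(s,\cdot)=1_X\circ\chi$ for a character $\chi$ extending $\chi_0$. The set $X$ has measure $\frac12$ and satisfies $|X\smallsetminus(X-t)|=\|t\|$. So $1_X$ has total variation $2$, and $X$ is an arc. This proves the claim at $s$.

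Finally, there is a hole $z$ with $\st(z/n)=s+s_0$. The sets $A$ and $z-A$ are disjoint, and both have density $\frac12$ near $s_0n$. So they are complementary there up to a null set, and the claim at $s_0$ follows.

\begin{claim}\label{nowrap}
If $\eta(s)>0$, then $s$ is planar.
\end{claim}

\noindent{\bf Proof of Claim \ref{nowrap}}\quad Write $\eta=\eta(s)$ and take $\theta,\beta$ from Claim \ref{arc}. Put
\[W=n[s-\ell,s+\ell],\qquad V=n[2s-\ell/2,2s+\ell/2].\]
The {\it phase} of a point $p\in W$ is $\theta p-\beta$ modulo $1$. The phase of a point $z$ in or near $V$ is $\theta z-2\beta$. By Claims \ref{convex} and \ref{arc}, $V$ contains $(\eta+o_\ell(1))\gamma|V|$ holes. Each such hole $z$ has phase $\frac12+o_\ell(1)$ and satisfies
\begin{equation}\label{Esize}
|E_z\cap W|=(\eta+o_\ell(1))\gamma|W|.
\end{equation}
Fix a standard $\kappa\in(0,\frac1{10}]$, independent of $\ell$.

\head{Step 1} Let $z,z'\in H\cap V$ and $t=z'-z$, and let $\tau=o_\ell(1)$ represent $\theta t$ modulo $1$. Suppose that $\tau>0$ and $|t|\le3\xi n\tau/\eta$. We show that $E_z\cap W$ contains at least $(1-o_\ell(1))\tau|W|$ points with phase within $\kappa$ of $-\frac14$.

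Put $j=\lfloor\kappa/\tau\rfloor$, so that $|jt|=O(\xi n)$. There are $(\kappa+o_\ell(1))|W|$ points $p\in W$ with phase in $[-\frac14-j\tau,-\frac14)$. For all but $o_\ell(1)|W|$ of them, $p\notin A$ and $p+jt\in A\cap W$. Each of these gives a point $p'=p+it$ with $0\le i<j$, $p'\notin A$ and $p'+t\in A$. Then $p'\in E_z$ by (\ref{shift}). Each $p'$ arises at most $j$ times, which proves the assertion.

By symmetry, $E_{z'}\cap W$ contains as many points with phase within $\kappa$ of $\frac14$. Comparison with (\ref{Esize}) gives
\begin{equation}\label{height}
\|\theta t\|\le(\eta+o_\ell(1))\gamma.
\end{equation}
In particular (\ref{height}) holds for any two holes of $V$ with $|t|\le2\xi\gamma n$, since the condition on $|t|$ is satisfied if $\|\theta t\|\ge\eta\gamma$.

\head{Step 2} Within $\xi n$ of $2sn$, choose an interval of length $\xi\gamma n$ in which the holes have density at least $(\eta-o_\ell(1))\gamma$. Let $z_0$ and $z_1$ be its holes of least and greatest phase. From now on let $t=z_1-z_0$, and let $\tau$ be the difference of their phases. By Claim \ref{amplify}(a) and (\ref{height}), $\tau=(\eta+o_\ell(1))\gamma$.

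So the points found in Step 1 make up nearly all of $E_{z_0}\cap W$ and $E_{z_1}\cap W$. Let $F$ consist of the points of $E_{z_0}\cap W$ whose phase is more than $\kappa$ from $-\frac14$, together with the points of $E_{z_1}\cap W$ whose phase is more than $\kappa$ from $\frac14$. Then $|F|=o_\ell(1)\gamma|V|$.

\head{Step 3} Put $M=\lfloor1/(10\tau)\rfloor$. By Step 1, no two holes of $V$ differ by $it$ with $2\le i\le M$. Consider the points $z$ for which both $z$ and $z+t$ are holes of $V$. If two such points $z,z'$ are within $\xi\gamma n$ of each other, then (\ref{height}) for $z'+t-z$ and $z+t-z'$ shows that their phases differ by $o_\ell(1)\gamma$. By Claim \ref{amplify}(a), there are only $o_\ell(1)\gamma|V|$ such points.

Removing them leaves a set $H^*$ of $(\eta+o_\ell(1))\gamma|V|$ holes, no two of which differ by $it$ with $1\le i\le M$.

\head{Step 4} Let $x\in A$ with $\st(x/n)=s$, and let $z\in H^*$. Then $z-x\notin A$. Observe that
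\begin{equation}\label{propagate}
p\notin A\cup E_{z_0}\quad\Longrightarrow\quad z_0-p\in A\quad\Longrightarrow\quad p+t\notin A.
\end{equation}
The segments $\{z-x+it:0\le i\le M\}$, for $z\in H^*$, are disjoint and lie in $W$. So all but a proportion $o_\ell(1)$ of them avoid $F$. Along such a segment we can iterate (\ref{propagate}) as long as the phase stays more than $\kappa$ from $-\frac14$.

Suppose that $\st\|\theta x-\beta\|>\frac14$. If $\kappa$ and then $\ell$ are small enough, the phases of the points $z-x$ lie in $(-\frac14+2\kappa,\frac14-2\kappa)$. Taking $i\le\kappa/\tau$, we obtain $(\kappa-o_\ell(1))|V|$ points of $W\smallsetminus A$ with phase in $(-\frac14,\frac14)$. This contradicts Claim \ref{arc}. Hence $\st\|\theta x-\beta\|\le\frac14$ for every such $x$.

\head{Step 5} Suppose that the integer nearest to $\theta x-\beta$ does not define a Freiman homomorphism on these elements. By Step 4 there is a relation $u=x+y=x'+y'$ among them, in which $x,y$ have phase $\frac14+o(1)$ and $x',y'$ have phase $-\frac14+o(1)$. Take $\kappa=\frac1{10}$.

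The points $z-x+it$ with $0\le i\le M$ have phase within $o_\ell(1)$ of $[\frac14,\frac7{20}]$. So for all but a proportion $o_\ell(1)$ of $z\in H^*$, (\ref{propagate}) gives $x+z_0-z-it\in A$ for $0\le i\le M$. The same argument with $z_0,z_1$ interchanged and $t$ replaced by $-t$ gives $x'+z_1-z+it\in A$. Adding $y$ and $y'$ respectively, we obtain
\[u+z_0-z+it\in2A\qquad(|i|\le M)\]
for all but a proportion $o_\ell(1)$ of $z\in H^*$.

Consider the segments $\{u+z_0-z+it:|i|\le M/2\}$ for these $z$, and the segments $\{z'+it:|i|\le M/2\}$ for $z'\in H^*$. The two families are disjoint from each other, since $z'\notin2A$. By Step 3, each family covers $(\frac1{10}-o_\ell(1))|V|$ points. All these points lie within $O(\xi n)$ of $V$ and have phase within $\frac1{20}+o_\ell(1)$ of $\frac12$. By equidistribution there are only $(\frac1{10}+o_\ell(1))|V|$ such points. This contradiction proves the claim.

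\medskip

To finish Case 2, take $N=\{\eta=0\}$. It is an interval by convexity, and Claim \ref{nowrap} gives (i). Since $m=o(w)$, we have $R(A)=(\frac12+o(1))w$. Also $R(A\cap nN_\delta)\le(\int_{N_\delta}\eta+o(1))w$, and this integral tends to $0$ with $\delta$. So (ii) holds, and part 1 is proved.

\subsection{Proof of part 2 of Theorem \ref{main}}

If part 2 fails, there is an internal set $A$ of infinite size $k$ with
\[|2A|\le4k+o(k/\log k),\qquad\Delta(A)\le L=L(A)=o(\sqrt k).\]
By part 1, $m(B)\le k^{2/3}$ for all $B\subseteq A$.

Suppose that $A$ has a Freiman homomorphism with $N$ values, where $2\le N\le C_0\sqrt k$. Proposition \ref{rows} forces $N<17$. Its fibres $B_i$ then give
\[|2A|\ge\sum|2B_i|+\sum|B_i+B_{i+1}|\ge5k-o(k),\]
which is false. So by Proposition \ref{sparse} we may assume (\ref{standing}).

Suppose next that $\alpha$ is not identically $\frac12$, and take a block $B$ given by Lemmas \ref{limit} and \ref{planar}. It satisfies $m(B)\ge m(A)-2k^{2/3}\ge-o(|B|)$. So Proposition \ref{rows} gives $\sqrt n=O(\Delta(A))$, which is false. Hence $\alpha=\frac12$, and $\rho(I)=o(n)$ for all $I\subseteq[0,n]$. By (\ref{cut}) there is $r=o(n/\log n)$ such that
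\begin{equation}\label{rho}
|\rho(I)|\le w(I)+r\qquad\mbox{for all intervals }I\subseteq[0,n].
\end{equation}

Every progression of length $L+1$ in $[0,2n]$ contains a hole. It follows that
\begin{equation}\label{hit}
\begin{gathered}
\mbox{if }\|\theta\|\ge9/n,\mbox{ then for every }\beta\mbox{ there is a hole}\\
z\in[0.9n,1.1n]\mbox{ with }\|\theta z-\beta\|\ge\tfrac15.
\end{gathered}
\end{equation}
Indeed, choose $z'\in[0.9n,1.05n]$ with $\|\theta z'-\beta\|\ge\frac14$, and $1\le q\le\sqrt n$ with $\|q\theta\|\le1/\sqrt n$. One of the points $z'+iq$ with $0\le i\le\sqrt n/20$ is a hole.

Let $l$ be an odd integer nearest to $n(\log n)^{-1/4}$. Divide $[0,n]$ into consecutive intervals of $l$ integers, which we call cells, and a remainder.

\head{Case 1} Every cell $I$ that meets $[n/5,4n/5]$ has $w(I)\le l(\log n)^{-5/4}$.

By (\ref{rho}) and (\ref{Ez}), every hole $z\in[0.9n,1.1n]$ satisfies
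\[|E_z\cap[0.34n,0.66n]|=o(n/\log n).\]
Choose two such holes whose difference $q$ lies in $[n/10,n/9]$, and a hole $z_0$ within $L$ of $n$. Let $W$ be an interval of $q$ integers centred at $n/2+O(1)$, and let $X$ be the image of $A\cap W$ modulo $q$. Then $|X|=(\frac12+o(1))q$.

By (\ref{shift}), $A$ agrees on $[0.34n,0.66n]$ with the periodic set defined by $X$, apart from $o(n/\log n)$ points. Let $T=(H\cap[0.9n,1.1n])-z_0$. A second use of (\ref{shift}) gives $|(X+t)\smallsetminus X|=o(q/\log q)$ for all $t\in T$. Every nonzero character modulo $q$ has $\|\theta\|\ge9/n$. So (\ref{hit}) and Proposition \ref{cyclic} give a contradiction.

\head{Case 2} Some cell $I$ that meets $[n/5,4n/5]$ has $w(I)>l(\log n)^{-5/4}$.

Start from such a cell with $w(I)$ maximal, and move to an adjacent cell as long as this more than doubles $w(I)$. The process stops after $O(\log\log n)$ steps, at a cell $I$ within $o(n)$ of $[n/5,4n/5]$. Put $\gamma=w(I)/l$.

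We have $\gamma=o(1)$. Otherwise we could apply part 2 of Proposition \ref{periods} with $Y=H\cap(I+I)$, $j=1$, $J=h$, $\omega=o(1)$, and $W$ of length $n/10$ concentric with $I$. This would give $l=O(\Delta(A))$, which is false.

Let $V$ be the union of $I$ and its two neighbours. By (\ref{rho}), every interval $I'$ of $l$ integers contained in $V$ or in $[n/5,4n/5]$ satisfies
\begin{equation}\label{defect}
|\rho(I')|=O(\gamma l+r)=o(\sqrt\gamma\,l).
\end{equation}
Put $f=2\cdot1_A-1$. For each of the $\gamma l$ holes $z\in I+I$ we have
\[(f1_I)*(f1_V)(z)=-l+2|E_z\cap I|\le-l/2.\]
By Parseval's identity there is $\theta$ with $b=\bigl|\sum_{x\in I}f(x)e(\theta x)\bigr|\ge\sqrt{\gamma/12}\;l$.

For an integer $s$ put $\Phi(s)=\sum_{|x-s|<l/2}f(x)e(\theta x)$. This changes by at most $2$ when $s$ changes by $1$, and $L=o(b)$. Suppose that $z=s+s'$ is a hole and that (\ref{defect}) applies to the intervals centred at $s$ and $s'$. Then (\ref{Ez}) gives
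\begin{equation}\label{reflect}
\Phi(s)=-e(\theta z)\overline{\Phi(s')}+o(b).
\end{equation}
Let $D=[0.4n,0.6n]$. Take $s'$ to be the centre of $I$, and recall that the gaps between holes are at most $L+1$. We find that $|\Phi(s)|=(1+o(1))b$ on $D$. So we can write $\Phi=|\Phi|e(\psi)$ on $D$, where $\psi$ is real and changes by $o(1)$ over distances $O(L)$. By (\ref{reflect}),
\begin{equation}\label{jensen}
\psi(s)+\psi(s')\equiv\theta z+\tfrac12+o(1)\pmod 1
\end{equation}
whenever $s,s'\in D$ and $z\in D+D$ is a hole within $L$ of $s+s'$.

Move $s$ and $s'$ in opposite directions, one step at a time. This shows that the real number $\psi(s)+\psi(s')$ depends only on $s+s'$, up to $o(1)$. Subtract from $\psi$ the linear function $\beta_1s+\beta_0$ that agrees with it at the ends of $D$, and call the result $\psi_1$. Let $|\psi_1|$ be greatest at $s$, and let $s_0$ be the nearer end of $D$. Then $2\psi_1(s)=\psi_1(2s-s_0)+o(1)$, so $\psi_1=o(1)$ throughout $D$.

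By (\ref{jensen}), $(\theta-\beta_1)z$ is constant modulo $1$, up to $o(1)$, on all holes of $D+D$. Hence $\|\theta-\beta_1\|<9/n$ by (\ref{hit}). As $l=o(n)$, the sum of $e(-\theta s)\Phi(s)$ over $l$ consecutive points $s\in D$ has modulus $(1+o(1))bl$. But this sum equals $\sum_{|u|<l/2}e(\theta u)\sum_sf(s+u)$, which is $o(bl)$ by (\ref{defect}). This contradiction finishes the proof of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{examples}}

For part 1, let $h=\min\bigl(k,\max(m,\lceil\sqrt k\,\rceil)\bigr)$. Let $A$ consist of the $k$ smallest numbers $i+4hj$ with $0\le i<h$ and $j\ge0$. If $h=k$, then $A$ is an interval and the assertion is clear. Otherwise $A$ has $N$ rows with $2\le N\le h$, and the last row has some length $h'\le h$. Then
\[|2A|=(2N-3)(2h-1)+(h+h'-1)+(2h'-1),\]
so $m(A)=h+h'+2N-1>m$. A progression in $2A$ corresponds to collinear points $(i,j)$ of $[0,2h-2]\times[0,2N-2]$. Hence $L(A)<2h$.

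\medskip

Part 2 is Ruzsa's niveau set construction \cite{R}, with the parameters chosen for our range. Let $n$ be large, and put
\[l=\lceil n^{\epsilon/2}\rceil,\qquad K=\lceil20/\epsilon\rceil,\qquad d=\left\lfloor\frac{\epsilon\log n}{5\log\log n}\right\rfloor,\]
so that $(\pi d)^d\le\sqrt l$. Choose $\theta_i,\beta_i\in\R/\Z$ for $1\le i\le d$ independently and uniformly, and let
\[A=\Bigl\{x\in[1,n]:\sum_i\cos2\pi(\theta_ix+\beta_i)>K\Bigr\}.\]
Every $z\in2A$ satisfies $\sum_i|\cos\pi(\theta_iz+2\beta_i)|>K$. So $z\notin2A$ if
\begin{equation}\label{near}
\|\theta_iz+2\beta_i-\tfrac12\|\le1/(\pi d)
\end{equation}
holds for all but at most $K-1$ values of $i$.

Fix a progression of length $l$ in $[2,2n]$, and process $i=1,\dots,d$ in turn. If a proportion at least $1/(\pi d)$ of the remaining terms satisfy (\ref{near}), keep only those terms. Otherwise keep all of them and record a failure. At least $\sqrt l$ terms always remain. For different terms the events (\ref{near}) are pairwise independent. So by Chebyshev's inequality each step fails with conditional probability at most $2\pi d/\sqrt l$. The probability of $K$ or more failures is at most $(2\pi d^2/\sqrt l)^K\le n^{-4}$. There are at most $4n^2$ progressions, so $L(A)<l$ with probability at least $1-4n^{-2}$.

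By the Berry--Esseen theorem, the expectation of $|A|$ is at least $(\frac12-O(K/\sqrt d))n$. Hence some outcome has both $L(A)<l$ and $k=|A|\ge(\frac12-O(K/\sqrt d))n$. Since $|2A|<2n$, this set has the required properties.

\section{Questions}

The loss in part 1 of Theorem \ref{main} arises only from the three blocks that are estimated by (\ref{small}).

\begin{question}
Is $|2A|\ge4|A|-O(L(A))$ for all finite $A\subseteq\Z$? Is it even true that $|2A|\ge4|A|-2L(A)-1$? Equality holds in the latter for a square two-dimensional progression.
\end{question}

Theorems \ref{main} and \ref{examples} place the transition between $4+c/\log k$ and $4+C\sqrt{\log\log k/\log k}$. For the corresponding problem in $\mathbb F_2^n$, the window has width of order $n^{-1/2}$ \cite{San}.

\begin{question}
Does $|2A|\le(4+c/\sqrt{\log k})k$ already imply $L(A)\ge c\sqrt k$?
\end{question}

\begin{thebibliography}{99}
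\bibitem{BG} I.~Bardaji and D.~J.~Grynkiewicz, Long arithmetic progressions in sets with small sumset, arXiv:0904.3514.
\bibitem{Bi} Y.~Bilu, Structure of sets with small sumset, Ast\'erisque 258 (1999), 77--108.
\bibitem{CLS} E.~Croot, I.~{\L}aba and O.~Sisask, Arithmetic progressions in sumsets and $L^p$-almost-periodicity, arXiv:1103.6000.
\bibitem{EGM} S.~Eberhard, B.~Green and F.~Manners, Sets of integers with no large sum-free subset, Ann. of Math. 180 (2014), 621--652.
\bibitem{FGY} L.~Franchi, W.~T.~Gowers and F.~Yip, Product-free subsets of $(0,1)$, arXiv:2607.06073.
\bibitem{F1} G.~A.~Freiman, Foundations of a Structural Theory of Set Addition, Amer. Math. Soc., 1973.
\bibitem{F2} G.~A.~Freiman, Inverse additive number theory XI. Long arithmetic progressions in sets with small sumsets, Acta Arith. 137 (2009), 325--331.
\bibitem{G} B.~Green, Arithmetic progressions in sumsets, Geom. Funct. Anal. 12 (2002), 584--597.
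\bibitem{GS} D.~J.~Grynkiewicz and O.~Serra, Properties of two-dimensional sets with small sumset, J. Combin. Theory Ser. A 117 (2010), 164--188.
\bibitem{J1} R.~Jin, Freiman's inverse problem with small doubling property, Adv. Math. 216 (2007), 711--752.
\bibitem{J2} R.~Jin, Detailed structure for Freiman's $3k-3$ theorem, arXiv preprint, 2013.
\bibitem{JM} Y.~Jing and A.~Mudgal, A structure theorem for sets with doubling $4+\delta$, arXiv:2604.25893.
\bibitem{K} M.~Kneser, Summenmengen in lokalkompakten abelschen Gruppen, Math. Z. 66 (1956), 88--110.
\bibitem{Lev} V.~F.~Lev, Optimal representations by sumsets and subset sums, J. Number Theory 62 (1997), 127--143.
\bibitem{R} I.~Z.~Ruzsa, Arithmetic progressions in sumsets, Acta Arith. 60 (1991), 191--202.
\bibitem{San} T.~Sanders, Green's sumset problem at density one half, arXiv:1003.5649.
\bibitem{Sar} A.~S\'ark\"ozy, Finite addition theorems I, J. Number Theory 32 (1989), 114--130.
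\end{thebibliography}

\end{document}
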